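\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}
\newtheorem*{Gue}{Theorem (Guerzhoy)}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Partitions, class numbers, and the dilogarithm]{Traces of singular moduli, the $\ell$-adic dilogarithm, and a class number formula for partitions}
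\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\ell$-adic limits of traces of singular moduli are Fourier coefficients of classical modular forms. We study the next term of the $\ell$-adic expansion for traces on $X_0(6)$, and find in it a dilogarithm regulator of the imaginary quadratic field. For every prime $\ell\geq 5$, averages of singular moduli converge to this regulator once a fixed Hecke operator is applied; for $\ell\leq 23$ no operator is needed. As an application, we show that if $\ell\in\{5,7,13\}$ is inert in $\Q(\sqrt{1-24n})$, then $(24n-1)p(n)$ is congruent modulo $\ell$ to the class number times the normalized regulator. The same holds modulo $11$, $17$ and $19$ when a twisted central $L$-value vanishes. We deduce congruences for $p(n)$ along polynomial sequences modulo every prime from $5$ to $19$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

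In all that follows, $\ell\geq 5$ is a prime, $n\geq 1$ is an integer, $d=24n-1$, $K=\Q(\sqrt{-d})$, and $\chi=\leg{12}{\cdot}$.

Let $p(n)$ be the number of partitions of $n$, and let $\spt(n)$ be Andrews' count \cite{Andrews} of their smallest parts. Both can be written as traces of singular moduli of discriminant $-d$, by \cite{BO_alg} and \cite{AA}. We write $H(d)$ for the Hurwitz--Kronecker class number.

Our starting point is a result from \cite{Guerzhoy} about Zagier's traces $B(m)$. It is a counterpart at the prime $11$ of Mazur's congruence \cite{Mazur} modulo $5$.

\begin{Gue}
Let $E=X_0(11)$, and let $-m$ be a fundamental discriminant with $\leg{-m}{11}=-1$. If $L(E^{-m},1)=0$, then $H(m)\equiv 6B(m) \pmod{11}$.
\end{Gue}

One may ask whether $p(n)$ is tied to $H(d)$ in a similar way. The class number enters \cite{Guerzhoy} through an Eisenstein series of weight $3/2$, and the signs in the trace formula for $p(n)$ cancel the contribution of that series. We show that the class number is present nevertheless, multiplied by a regulator.

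Let $D(z)=\Li_2(z)+\frac12\log z\log(1-z)$ be Coleman's $\ell$-adic dilogarithm \cite{Coleman}, and let $V=\overline{\Q}^\times\otimes\Q$. Every $\zeta\in\bigwedge^2V$ can be written as $\sum r_i\, z_i\wedge(1-z_i)$, with $r_i\in\Q$ and with $z_i$ in a number field $L$. The number
\[
\cD(\zeta)=\frac{1}{[L:\Q]}\sum_{\sigma\colon L\to\C_\ell}\ \sum_i r_iD(\sigma z_i)\in\Q_\ell
\]
depends only on $\zeta$ (see Section \ref{sec_dilog}). The primes $2$ and $3$ split in $K$. Put $\gp=\bigl(2,\frac{1+\sqrt{-d}}2\bigr)$ and $\gq=\bigl(3,\frac{1+\sqrt{-d}}2\bigr)$. Since $K$ has finitely many units and ideal classes, its fractional ideals may be regarded as elements of $V$. We define
\[
R(d)=\cD\bigl((\gp/\bar\gp)\wedge(\gq/\bar\gq)\bigr) \quad\text{and}\quad R_0=\cD(2\wedge 3)=-D(3).
\]
Let $h$ and $h_S$ be the class numbers of $\cO_K$ and of $\cO_K[1/6]$. For $\ell=11,17,19$, let $\mathcal E_\ell$ be, respectively, the following elliptic curve of conductor $6\ell$:
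\[
y^2+xy=x^3-45x+81,\qquad y^2+xy=x^3-34x+68,\qquad y^2+xy=x^3-8x.
\]

\begin{thm} \label{thm_partition}
Let $5\leq\ell\leq 23$ and $\leg{-d}{\ell}=-1$. Then $H(d)R(d)/R_0\in h_S\Z_\ell$, and
\begin{equation} \label{eq_main}
12\spt(n)+2d\,p(n)\equiv 12H(d)\frac{R(d)}{R_0} \pmod \ell .
\end{equation}
Suppose in addition that $\ell\in\{5,7,13\}$, or that $\ell\in\{11,17,19\}$ and $L(\mathcal E_\ell^{-d},1)=0$. Then
\[
d\,p(n)\equiv-12\spt(n)\equiv 12H(d)\frac{R(d)}{R_0} \pmod \ell .
\]
In particular, in these cases $\ell\mid h_S$ implies $\ell\mid p(n)$.
\end{thm}

For instance, let $n=1$ and $z=-(1+\sqrt{-23})/2$. Then $(z)=\gp\gq$ and $(1-z)=\bar\gp^3$, whence $R(23)=R_0+\frac23(D(z)+D(\bar z))$. For $\ell=5,7,11$, formula \eqref{eq_finite} below gives $(D(z)+D(\bar z))/\ell^2\equiv 4,2,0$ and $D(3)/\ell^2\equiv 2,1,3$. The right side of \eqref{eq_main} is therefore congruent to $3,2,3$, and so is the left side, which is $58$.

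The familiar congruences for $p(n)$, from those of Ramanujan to those of Ahlgren and Ono \cite{AO}, hold on arithmetic progressions. For $13\leq\ell\leq31$ and $\ell\mid d$, Guo and Ono \cite{GO} related $p(n)$ modulo $\ell$ to central $L$-values of cusp forms. Recently Ono \cite{Ono}, Singh \cite{Singh} and Rolen \cite{Rolen} have studied $p(n)$ and $\spt(n)$ by reducing CM points of $X_0(6)$ modulo $\ell$. Congruences for $\spt(n)$ modulo powers of $\ell$ were found by Ahlgren, Bringmann and Lovejoy \cite{ABL} and by Garvan \cite{Garvan}. Garvan proved in particular that
\begin{equation} \label{eq_garvan}
\spt\Bigl(\frac{\ell^{2k}d+1}{24}\Bigr)\equiv 0 \pmod{\ell^k} \qquad\text{for } \ell\in\{5,7,13\}.
\end{equation}
In the language of \cite{Guerzhoy}, this says that an $\ell$-adic limit of traces is zero. Theorem \ref{thm_partition} comes from dividing by $\ell^k$ and computing the limit again.

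Some notation is needed to state the general result. Let $X=X_0(6)$ and $Y=Y_0(6)$. Let $\varepsilon$ be the character of the Atkin--Lehner group $\{1,W_2,W_3,W_6\}$ with $\varepsilon(W_2)=\varepsilon(W_3)=-1$. This group permutes the four cusps simply transitively. For a modular function $g\in\Q_\ell[Y]$, put
\[
g^\varepsilon=\sum_W\varepsilon(W)\,g|W \quad\text{and}\quad g(C)=\CT(g^\varepsilon),
\]
where $\CT$ is the constant term of the $q$-expansion. We evaluate functions on divisors additively. Let
\[
Z(d)=\sum_{[a,b,c]}\chi(b)\cdot\Bigl(\frac{-b+\sqrt{-d}}{2a}\Bigr),
\]
where the sum is over the $\Gamma_0(6)$-classes of positive definite forms of discriminant $-d$ with $6\mid a$. Ahlgren and Andersen \cite[Theorem 2]{AA}, using \cite{BO_alg}, proved that
\begin{equation} \label{eq_AA}
J(Z(d))=4s(d), \qquad\text{where } s(d)=12\spt(n)+d\,p(n).
\end{equation}
Here $J=q^{-1}+12+\cdots\in\Z[1/6][Y]$ satisfies $J|W=\varepsilon(W)J$, so that $J(C)=48$.

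For $\ell^2\nmid d$ and $k\geq1$, put
\begin{align*}
Z_k&=\chi(\ell)^kZ(\ell^{2k}d)-\chi(\ell)^{k-1}Z(\ell^{2k-2}d),\\
H_k&=H(\ell^{2k}d)-H(\ell^{2k-2}d)=\ell^{k-1}\Bigl(\ell-\leg{-d}{\ell}\Bigr)H(d).
\end{align*}
Thus $Z_k$ is a signed sum of $4H_k$ points. For $m$ prime to $6$, let $T_m$ be the Hecke correspondence of degree $\sigma_1(m)$. By a Hecke operator we mean a $\Q_\ell$-linear combination of the $T_m$, and we extend the degree linearly.

\begin{thm} \label{thm_general}
For every prime $\ell\geq5$ there is a Hecke operator $t_\ell$ of degree $R_0$ such that, for all $g\in\Q_\ell[Y]$ and all $d$ with $\ell^2\nmid d$,
\[
\lim_{k\to\infty}\frac{(g|t_\ell)(Z_k)}{H_k}=R(d)\,g(C) \qquad\text{in } \Q_\ell .
\]
If $\ell\leq23$, then $R_0\neq0$ and
\[
\lim_{k\to\infty}\frac{g(Z_k)}{H_k}=\frac{R(d)}{R_0}\,g(C).
\]
\end{thm}

The prime $\ell$ may be split, inert or ramified here. Taking $g=J$ and summing over $k$, we obtain the leading term in \eqref{eq_garvan}: for $\ell\in\{5,7,13\}$ and $\ell^2\nmid d$,
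\[
\lim_{k\to\infty}\frac{\chi(\ell)^k}{\ell^k}\spt\Bigl(\frac{\ell^{2k}d+1}{24}\Bigr)=\frac{\ell-\leg{-d}{\ell}}{\ell-1}\,H(d)\,\frac{R(d)}{R_0}.
\]

\begin{rem}
For $\ell>23$ we do not have a closed formula for $t_\ell$. We also obtain no information about $p(n)$ modulo $\ell$ when $\ell$ splits in $K$.
\end{rem}

One can force $H(d)R(d)/R_0$ to vanish modulo $\ell$ in algebraic families of fields. Theorem \ref{thm_partition} then yields unconditional congruences in which neither class numbers nor dilogarithms are visible.

\begin{thm} \label{thm_poly} \mbox{}
\begin{itemize}
\item[\normalfont(i)] Let $\ell\in\{5,7,13\}$ and $\leg{-d}{\ell}=-1$. Suppose that
\[
d=16a^\ell c^\ell-(2a^\ell+2c^\ell-3b^\ell)^2
\]
with integers $a,b,c$ such that $a\equiv c\pmod\ell$ and $\gcd(abc,d)=1$. Then $p(n)\equiv\spt(n)\equiv0\pmod\ell$.
\item[\normalfont(ii)] Let $M=5\cdot7\cdot13\cdot\ell_0$ with $\ell_0\in\{11,17,19\}$. There is a polynomial $n(x)\in\Z[x]$ of degree $4M$ such that $24n(x)-1$ has no repeated roots and, for every integer $x\geq0$, the number $24n(x)-1$ is positive and prime to $M$, and
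\[
p(n(x))\equiv\spt(n(x))\equiv0\pmod M .
\]
Moreover, $M\mid p(n)$ for infinitely many $n$ with $24n-1$ squarefree and prime to $M$.
\end{itemize}
\end{thm}

For example, $(a,b,c)=(9,13,14)$ in (i) gives $5\mid p(20906198847)$. Discriminants of this shape go back to Yamamoto's work \cite{Yamamoto} on class groups.

In Section \ref{sec_dilog} we study $\cD$, and we turn the dilogarithm of a Hauptmodul into an overconvergent modular function whose CM traces can be computed exactly. This construction is modelled on the regulators of Coleman and de Shalit \cite{CdS}. Over $\Q$, periods of the same kind as $\cD(\zeta)$ appear in the work of Dan-Cohen and Wewers \cite{DW}. In Section \ref{sec_proofs} we prove Theorems \ref{thm_general}, \ref{thm_partition} and \ref{thm_poly}, in this order. We follow \cite{Guerzhoy} in using the ordinary projection to study limits of traces. The term we isolate corresponds to an Eisenstein series of critical slope; Heegner classes at such series are studied by other methods in \cite{LR}.

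\section{The regulator $\cD$ and the modified dilogarithm $\tilde D$} \label{sec_dilog}

Fix an embedding $\overline\Q\subset\C_\ell$. It is convenient to use the branch of the logarithm with $\log\ell=2$; the reason will appear in Proposition \ref{prop_reg}(i).

We recall some facts from \cite{Coleman} (see also \cite[Section 2]{Besser}). The function $\Li_2$ commutes with continuous automorphisms of $\C_\ell$. It equals $\sum z^k/k^2$ for $|z|<1$, and it is analytic on every open disc which avoids $0$ and $1$. We have $z\Li_i'=\Li_{i-1}$ for $i\leq 2$, with $\Li_1=-\log(1-z)$. The function $D$ satisfies $D(1/z)=D(1-z)=-D(z)$ and the five-term relation. Finally,
\[
\Li_2^{(\ell)}(z)=\Li_2(z)-\ell^{-2}\Li_2(z^\ell)
\]
is rigid analytic on $|1-z|\geq1$, vanishes at $\infty$, and is congruent there to $\li_2(z)/(1-z^\ell)$ modulo $\ell$, where $\li_2(z)=\sum_{k=1}^{\ell-1}z^k/k^2$.

Let us check that $\cD$ is well defined. By Matsumoto's theorem, $K_2(L)\otimes\Q$ is the quotient of $\bigwedge^2(L^\times\otimes\Q)$ by the elements $z\wedge(1-z)$. It vanishes for a number field $L$ by \cite{Garland}, so every $\zeta$ has a representation of the required form. Suppose that $\sum r_iz_i\wedge(1-z_i)=0$ with $L/\Q$ Galois. Then $\sum_\sigma\sum_ir_i[\sigma z_i]$ is a Galois-invariant element of the Bloch group of $L$ tensored with $\Q$, so its Bloch--Wigner regulator vanishes at every complex embedding. By the theorems of Borel and Suslin \cite{Suslin} it is a rational combination of five-term relations, and $D$ kills it. By construction, $\cD$ is linear and Galois-invariant.

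For $y,y'\neq0,1$ put
\[
\tilde D(y,y')=D(y')-\ell^2D(y)-\frac\ell2\bigl(\log y\log(1-y')-\log(1-y)\log y'\bigr).
\]
Suppose that $|1-y|\geq1$ and $|y'/y^\ell-1|<\ell^{-1/(\ell-1)}$, and let
\[
\alpha=\log\frac{y'}{y^\ell},\qquad \beta=\log\frac{1-y'}{(1-y)^\ell},\qquad \beta_0=\log\frac{1-y^\ell}{(1-y)^\ell}.
\]
Then $\tilde D(y,y')=\Li_2(y')-\ell^2\Li_2(y)+\ell\alpha\log(1-y)+\frac12\alpha\beta$. Expanding $\Li_2(y')=\Li_2(y^\ell e^\alpha)$ in powers of $\alpha$, we get
\begin{equation} \label{eq_taylor}
\tilde D(y,y')=-\ell^2\Li_2^{(\ell)}(y)-\alpha\beta_0+\frac{\alpha\beta}2+\sum_{i\geq2}\frac{\alpha^i}{i!}\Li_{2-i}(y^\ell).
\end{equation}
For $i\geq2$, the function $\Li_{2-i}(z)$ is a polynomial in $1/(1-z)$ with integer coefficients.

For a discrete valuation $v$, let $\partial_v(a\wedge b)$ be the residue of $b^{v(a)}/a^{v(b)}$. This is the tame symbol up to sign, and signs will not matter.

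\begin{prop} \label{prop_reg} \mbox{}
\begin{itemize}
\item[\normalfont(i)] Let $F/\Q_\ell$ be finite and unramified, with Frobenius $\sigma$. Then $D(z)\in\ell^2\cO_F$ for all $z\in F\setminus\{0,1\}$. If $z$ and $1-z$ are units, $\log z=\ell a$ and $\log(1-z)=\ell b$, then
\begin{equation} \label{eq_finite}
\frac{D(z)}{\ell^2}\equiv-\frac{\li_2(\sigma^{-1}z)+a^2z/2}{1-z}-\frac{ab}2 \pmod\ell .
\end{equation}
\item[\normalfont(ii)] If $\ell\leq23$, then $\ord_\ell R_0=2$.
\item[\normalfont(iii)] Let $\ell\nmid d$. If $\zeta\in\bigwedge^2K^\times$ and all $\partial_v\zeta$ have order prime to $\ell$, then $\cD(\zeta)\in\ell^2\Z_\ell$.
\item[\normalfont(iv)] Let $\ell\nmid d$, and let $e_1,e_2$ be a basis of the norm one part $\Lambda$ of $\cO_K[1/6]^\times\otimes\Z_{(\ell)}$. Then $hR(d)$ equals $h_S\cD(e_1\wedge e_2)$ up to an $\ell$-adic unit, and lies in $\ell^2h_S\Z_\ell$.
\end{itemize}
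\end{prop}

For roots of unity, \eqref{eq_finite} is \cite[Corollary 2.2]{Besser}.

\begin{proof}
For (i), suppose first that $z$ and $1-z$ are units, and take $y=\sigma^{-1}z$, $y'=z$ in \eqref{eq_taylor}. Modulo $\ell^2$ we have $\alpha\equiv\ell a$, $\beta\equiv\ell b$ and $\beta_0\equiv\ell(b+az/(1-z))$. The terms with $i\geq3$ are divisible by $\ell^3$, and so is the last term in the definition of $\tilde D$. Hence $D(z)-\ell^2D(\sigma^{-1}z)$ is congruent modulo $\ell^3$ to $\ell^2$ times the right side of \eqref{eq_finite}. Both claims follow, because $D(\sigma^{-1}z)$ and $D(z)$ have the same valuation. If $\ell\mid z$, then
\[
D(z)\equiv z-\tfrac12z\ord_\ell(z)\log\ell=z(1-\ord_\ell z)\equiv0 \pmod{\ell^2}.
\]
The functional equations cover the remaining $z$.

For (ii), take $z=3$ in \eqref{eq_finite}. This gives $4D(3)/\ell^2\equiv2\li_2(3)+3a^2-2ab$, and the residues modulo $\ell$ are as follows.
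\[
\begin{array}{c|ccccccc}
\ell&5&7&11&13&17&19&23\\ \hline
a&4&1&0&5&7&1&6\\
b&2&5&6&10&4&16&6\\
\li_2(3)&3&2&6&9&4&17&4\\
4D(3)/\ell^2&3&4&1&6&14&5&21
\end{array}
\]

For (iii), recall that by Tate's theorem \cite[\S11]{Milnor_book} an element of $K_2(\Q)\otimes\Z_{(\ell)}$ is determined by its tame symbols. Thus the transfer of $\zeta$ to this group is zero, and $\zeta+\bar\zeta$ is zero in $K_2(K)\otimes\Z_{(\ell)}$. By Matsumoto's theorem, $\zeta+\bar\zeta=\sum r_iz_i\wedge(1-z_i)$ with $r_i\in\Z_{(\ell)}$ and $z_i\in K$. Now apply (i).

For (iv), note that $\Lambda$ is the kernel of the map from the $\Z_{(\ell)}$-span of $\gp/\bar\gp$ and $\gq/\bar\gq$ to $\Pic(\cO_K)\otimes\Z_{(\ell)}$. The order of the image is the $\ell$-part of $h/h_S$, which gives the first claim. The second follows from (iii), since the residue fields at the primes above $6$ are $\F_2$ and $\F_3$.
\end{proof}

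We now pass to the modular curve. Write $\eta_m=\eta(m\tau)$. The curve $X$ has the Hauptmodul
\[
y=-8\frac{\eta_2\eta_6^5}{\eta_1^5\eta_3},\qquad\text{with}\qquad 1-y=\frac{\eta_2^4\eta_3^8}{\eta_1^8\eta_6^4},\qquad 1-\frac98y=\frac{\eta_2^9\eta_3^3}{\eta_1^9\eta_6^3}.
\]
It takes the values $0$ and $\infty$ at the cusps $\infty$ and $W_6\infty$, and the values $1$ and $8/9$ at the other two cusps.

For $c$ prime to $6$, let $\cO_c\subset K$ be the order of conductor $c$, and let $h_c$ be its class number. Let $P_c$ be the sum of the points $\C/\ga\to\C/\ga(\gp\gq\cap\cO_c)^{-1}$ of $Y$ over $\ga\in\Pic(\cO_c)$, and let $\cZ_c=\sum_W\varepsilon(W)WP_c$. The involutions $W_2$ and $W_3$ act on $P_c$ by replacing $\gp$ and $\gq$, respectively, with their conjugates. Hence $\cZ_c$ is defined over $\Q$, and its images on $X_0(2)$ and $X_0(3)$ are zero. If $c_0$ is the conductor of the discriminant $-d$, then
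\begin{equation} \label{eq_orders}
Z(d)=\sum_{c\mid c_0}\cZ_c,\qquad Z_k=\sum_{c\mid c_0}\cZ_{c\ell^k},\qquad H_k=\sum_{c\mid c_0}h_{c\ell^k}.
\end{equation}
For a prime $m\nmid6$ we have the standard relations
\begin{equation} \label{eq_hecke}
T_mP_c=P_{cm}+\begin{cases}(1+\chi_K(m))P_c&\text{if } m\nmid c,\\ (h_c/h_{c/m})P_{c/m}&\text{if } m\mid c,\end{cases}
\end{equation}
where $\chi_K$ is the quadratic character of $K$. The same relations hold for the $\cZ_c$.

For small rational $r>0$, let $X(r)$ be the affinoid on which the Hasse invariant has valuation at most $r$. Let $\Phi$ be the map given by the quotient by the canonical subgroup. It acts by $q\mapsto q^\ell$ and commutes with the $W$'s, and its trace is $\ell U$, where $U=U_\ell$ (see \cite{Gouvea}). If $c$ is divisible by a large power of $\ell$, then $\cZ_c$ is supported on $X(r)$, and $\Phi$ acts on its points by $\ga\mapsto\ga\cO_{c/\ell}$. This follows from Serre--Tate theory if $\ell$ splits, and from \cite{Gross_lift} otherwise.

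\begin{prop} \label{prop_tilde_D}
If $r$ is small enough, then $\tilde D=\tilde D(y,y\circ\Phi)$ has the following properties.
\begin{itemize}
\item[\normalfont(i)] It extends to a rigid analytic function on $X(r)$, and $\tilde D(C)=6(1-\ell^2)R_0$.
\item[\normalfont(ii)] If $c$ is divisible by a large power of $\ell$, then $\tilde D(\cZ_c)=6(1-\ell^2)h_cR(d)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $y'=y\circ\Phi$. The functions $y'/y^\ell$ and $(1-y')/(1-y)^\ell$ have no zeros or poles on $X(r)$, and they are congruent to $1$ modulo $\ell$ on the ordinary locus. For small $r$ they therefore differ from $1$ by less than $\ell^{-1/(\ell-1)}$ on $X(r)$. By \eqref{eq_taylor}, $\tilde D$ is rigid analytic on the part of $X(r)$ where $|1-y|\geq1$. Since $\tilde D(1-y,1-y')=-\tilde D(y,y')$, it is also rigid analytic where $|y|\geq1$. These two affinoids cover $X(r)$.

The right side of \eqref{eq_taylor} vanishes at the cusp $y=0$. It also vanishes at the cusp $y=\infty$, where $\alpha=\beta$, $\beta_0=0$, $\Li_0=-1$, and $\Li_i=0$ for $i<0$. By symmetry, $\tilde D$ vanishes at the cusp $y=1$. At the last cusp, which has sign $-1$, we have $y=y'=8/9$. Thus $\tilde D(C)=-(1-\ell^2)D(8/9)$. Since $\frac89\wedge\frac19=-6\,(2\wedge3)$, this proves (i).

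For (ii), write $V$ additively, and put $\pi=\gp/\bar\gp$ and $\kappa=\gq/\bar\gq$. Let $c'\mid c$, and let $\tau\mapsto\tau'$ be the map on points induced by $\ga\mapsto\ga\cO_{c'}$. We claim that in $V\otimes V$
\begin{equation} \label{eq_tensor}
\sum_{\tau}\pm\Bigl(y(\tau)\otimes(1-y(\tau'))-(1-y(\tau))\otimes y(\tau')\Bigr)=6h_c(\pi\otimes\kappa-\kappa\otimes\pi),
\end{equation}
where $\tau$ runs over the points of $\cZ_c$ with their signs.

Put $\Delta_m=m^6\Delta(m\tau)$ for $m\mid6$. The Atkin--Lehner involutions permute these four forms. In $\Q[Y]^\times\otimes\Q$ consider
\[
u_2=\Bigl(\frac{\Delta_2\Delta_6}{\Delta_1\Delta_3}\Bigr)^{1/8},\qquad u_3=\Bigl(\frac{\Delta_3\Delta_6}{\Delta_1\Delta_2}\Bigr)^{1/12},\qquad u_6=\Bigl(\frac{\Delta_2\Delta_3}{\Delta_1\Delta_6}\Bigr)^{1/4}.
\]
Their signs under $(W_2,W_3)$ are $(-,+)$, $(+,-)$ and $(-,-)$. In this group we have $y=2^{3/2}3^{-1}u_2u_3$ and $1-y=3^{-1}u_3u_6$. The $\varepsilon$-component of $y\wedge(1-y)$ is therefore
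\[
u_2\wedge u_3+(2^{3/2}3^{-1})\wedge u_6 .
\]
The left side of \eqref{eq_tensor} is four times the corresponding sum for this component over $P_c$.

The element $\phi(\ga)=(\ga\cO_K)^{12}\Delta(\ga)/\Delta(\cO_c)$ of $V$ depends only on the class of $\ga$. Let $S$ and $T$ be the translations by $\gp^{-1}$ and $\gq^{-1}$, acting on functions on $\Pic(\cO_c)$. At the points of $P_c$, up to a common summand, the values of $\Delta_1,\Delta_2,\Delta_3,\Delta_6$ are $\phi$, $S\phi+6\pi$, $T\phi+6\kappa$ and $ST\phi+6\pi+6\kappa$. Hence
\[
u_2=\tfrac32\pi-\tfrac18A\phi,\qquad u_3=\kappa-\tfrac1{12}B\phi,\qquad u_6=-\tfrac14(1-S)(1-T)\phi,
\]
where $A=(1-S)(1+T)$ and $B=(1+S)(1-T)$. The values at $\tau'$ are given by the same formulas with another function $\phi'$ on $\Pic(\cO_c)$.

A function in the image of $1-S$ or $1-T$ has sum zero. So $u_6$ contributes nothing, and neither do the products of $\pi$ or $\kappa$ with the terms involving $\phi$ or $\phi'$. For the pairing $\langle\phi,\phi'\rangle=\sum_\ga\phi(\ga)\otimes\phi'(\ga)$ we have
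\[
A^*B=(S-S^{-1})(T^{-1}-T)=B^*A,
\]
so that $\langle A\phi,B\phi'\rangle-\langle B\phi,A\phi'\rangle=0$. What remains is $4\cdot\frac32h_c(\pi\otimes\kappa-\kappa\otimes\pi)$, and \eqref{eq_tensor} is proved.

Take $c'=c$ in \eqref{eq_tensor}. Since $y$ and $\cZ_c$ are defined over $\Q$, the definition of $\cD$ gives
\[
D(y)(\cZ_c)=6h_cR(d).
\]
If $\ell^2\mid c$, then $\Phi_*\cZ_c=\ell\cZ_{c/\ell}$ and $h_c=\ell h_{c/\ell}$, so $D(y')(\cZ_c)$ has the same value. Finally, take $c'=c/\ell$ and apply $a\otimes b\mapsto\log a\log b$ to \eqref{eq_tensor}. We see that the logarithmic term of $\tilde D$ sums to zero over $\cZ_c$, and (ii) follows.
\end{proof}

\section{Proofs of the Theorems} \label{sec_proofs}

We begin with a statement in weight $1/2$. The space $\eta\Z[j]$ contains a unique form
\[
f_d=q^{-d/24}+\sum_{m\geq25}c_d(m)q^{m/24}.
\]
On series $\sum a(m)q^{m/24}$, the operator $U$ replaces $a(m)$ by $a(\ell m)$, and $\Theta=24q\frac{d}{dq}$ replaces $a(m)$ by $ma(m)$. Since $\eta=\sum_{m\geq1}\chi(m)q^{m^2/24}$, we have $\eta|U^2=\chi(\ell)\eta$.

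\begin{prop} \label{prop_half}
Let $5\leq\ell\leq23$.
\begin{itemize}
\item[\normalfont(i)] There is $\lambda_d\in\Z_\ell$ such that $\chi(\ell)^kf_d|U^{2k}\to\lambda_d\eta$, uniformly in the coefficients.
\item[\normalfont(ii)] If $\leg{-d}{\ell}=-1$, then $\lambda_d\equiv d\,p(n)\pmod\ell$.
\end{itemize}
\end{prop}

\begin{proof}
By a form modulo $\ell$ we mean the reduction of $\eta^rF$, where $r\in\Z$ and $F$ is an $\ell$-integral modular form of level one. The theory of the filtration $w(f)$ from \cite{Serre} applies to such forms, because multiplication by a suitable power of $\eta^{\ell^2}\equiv\eta(\ell^2\tau)$ makes them holomorphic of level one. We need two facts.

First, if $f$ has weight $w$, then $\Theta f$ has weight $w+\ell+1$ and is congruent to $2wE_{\ell+1}f$ modulo the Hasse invariant $E_{\ell-1}$. The latter is prime to $E_{\ell+1}$ and $\eta$. In particular, $\Theta$ raises the filtration by exactly $\ell+1$ unless $\ell\mid2w(f)$.

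Second, if $r$ is odd, then $f|U$ is a form whose weight is congruent to $w+\frac{\ell-1}2$ modulo $\ell-1$. The identity $(f|U)^\ell=f-\Theta^{\ell-1}f$ gives
\begin{equation} \label{eq_filtration}
\ell\,w(f|U)\leq w(f)+\ell^2-1 .
\end{equation}

Let $\cV$ be the module of products $\eta\varphi$, where $\varphi$ lies in the $\ell$-adic completion of $\Z_\ell[j,\Delta^{\ell-1}/E_{\ell-1}^{12}]$. This is the ring of $\ell$-adic modular functions of weight $0$, and it contains $\eta(\tau)/\eta(\ell^2\tau)$. Hence $U^2$ preserves $\cV$.

Let $f\in\cV/\ell\cV$, and let $k$ be large and odd. Then $f|U^k$ has no pole, and $w(f|U^k)\leq\ell+1$ by \eqref{eq_filtration}. Its weight is $\ell/2$ modulo $\ell-1$, so it is a form of weight $\ell/2$. Its exponents are $m/24$ with $m>0$ and $m\equiv\ell\pmod{24}$. As $\ell<24$, the quotient $(f|U^k)/\eta^\ell$ is a polynomial in $j$ without a pole, hence a constant. Since $\eta^\ell|U=\eta$, the operator $U^2$ is locally nilpotent on $\cV/(\ell\cV+\Z_\ell\eta)$. Statement (i) follows by successive approximation.

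For (ii), we work modulo $\ell$ and write $f=f_d$. As $\ell\nmid d$, the form $f|U$ has no pole, and $w(f|U)<\ell$ by \eqref{eq_filtration}. So the preceding argument applies with $k=1$, and gives
\[
f|U=\chi(\ell)\lambda_d\,\eta^\ell,\qquad \Theta^{\ell-1}f=f-\chi(\ell)\lambda_d\,\eta^{\ell^2}.
\]

We next use a $\Theta$-cycle argument in the manner of Kiming and Olsson \cite{KO}. Let $f_1=\Theta f+\Theta^{(\ell+1)/2}f$. Then $\Theta^{(\ell-1)/2}f_1=f_1$, and $f_1=O(q^{25/24})$ because $\leg{-d}{\ell}=-1$. If $f_1\neq0$, write
\[
w(f_1)=\tfrac12+\tfrac12(\ell+1)^2-t(\ell-1),\qquad t\geq0,
\]
so that $w(f_1)\equiv t+1\pmod\ell$. The filtration cannot rise at each of $\frac{\ell-1}2$ consecutive applications of $\Theta$. Therefore $\ell$ divides one of $t+1,\dots,t+\frac{\ell-1}2$. It follows that $t\geq\frac{\ell+1}2$ and $w(f_1)\leq\ell+\frac32$. In all cases, then, $f_1=\eta F$ with a cusp form $F$ of weight $\ell+1$.

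Applying $\Theta^{(\ell-3)/2}$ to $f_1=\eta F$, we get the first of the identities
\begin{align*}
\Theta^{(\ell-1)/2}f+f-\chi(\ell)\lambda_d\,\eta^{\ell^2}&=\Theta^{(\ell-3)/2}(\eta F),\\
\eta-\chi(\ell)\eta^{\ell^2}&=\Theta^{(\ell-1)/2}\eta .
\end{align*}
The second is clear from the $q$-expansion of $\eta$. Regard both as identities in weight $\ell^2/2$, and reduce them modulo $E_{\ell-1}$. With $\gamma=1\cdot3\cdots(\ell-2)$, they become
\[
\gamma E_{\ell+1}^{\frac{\ell-1}2}f-\chi(\ell)\lambda_d\,\eta^{\ell^2}\equiv\gamma E_{\ell+1}^{\frac{\ell-3}2}\eta F,\qquad -\chi(\ell)\eta^{\ell^2}\equiv\gamma E_{\ell+1}^{\frac{\ell-1}2}\eta .
\]
Hence $E_{\ell+1}f/\eta+\lambda_dE_{\ell+1}-F$ is divisible by $E_{\ell-1}$. Its $q$-expansion is thus the reduction of a weakly holomorphic form of weight $2$ and level one, and has constant term zero. Since $E_{\ell+1}\equiv E_2$ and
\[
-E_2/\eta=\Theta(1/\eta)=\sum_{i\geq0}(24i-1)p(i)q^{i-1/24},
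\]
this constant term equals $-d\,p(n)+\lambda_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Let $e=\lim U^{k!}$ be the ordinary projector on the rigid analytic functions on $X(r)$. We use the following standard facts (see \cite{Gouvea}). The operator $U$ is compact, and $F|U^k\to0$ uniformly on $X(r)$ whenever $eF=0$. The ordinary functions with integral $q$-expansion form a free $\Z_\ell$-module $\mathcal M$ of finite rank, on which $U$ is invertible. Their reductions have filtration at most $\ell-1$; that is, they have at most simple poles at the supersingular points. A high power of $U$ removes poles at the cusps without changing constant terms, so $e$ is also defined on $\Q_\ell[Y]$.

We first show that $e\,\Z_\ell[Y]=\mathcal M$. Let $g\in\F_\ell[Y]$. Then $\Theta^{\ell-1}g$ has weight $\ell(\ell-1)$, and modulo the Hasse invariant it is a nonzero multiple of $E_{\ell+1}^{\ell-2}\Theta g$ (see \cite{Katz}). Since $(g|U)^\ell=g-\Theta^{\ell-1}g$, the function $g|U$ has at most a simple pole at each supersingular point, and it is regular there exactly when $dg/dy$ vanishes there.

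The functions $g$ for which $dg/dy$ vanishes at all supersingular points form a subspace whose codimension is the number of these points. By counting dimensions, every $\F_\ell$-rational system of simple polar parts at the supersingular points comes from some $g|U$. Also $g^\ell|U=g$. So $\F_\ell[Y]|U$ contains the reduction of $\mathcal M$. Nakayama's lemma and the invertibility of $U$ on $\mathcal M$ give the claim.

We may therefore choose $g_0\in\Q_\ell[Y]$, independent of $d$, such that
\[
F=g_0-\frac{\tilde D}{6(1-\ell^2)}
\]
satisfies $eF=0$. If $c$ is divisible by a large power of $\ell$, then $F(\cZ_{c\ell^k})/h_{c\ell^k}=(F|U^k)(\cZ_c)/h_c$, which tends to $0$. Likewise $F(C)=(F|U^k)(C)\to0$. Proposition \ref{prop_tilde_D} now gives, for every $c$ prime to $6$,
\begin{equation} \label{eq_g0}
g_0(C)=R_0,\qquad \lim_{k\to\infty}\frac{g_0(\cZ_{c\ell^k})}{h_{c\ell^k}}=R(d).
\end{equation}
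By \eqref{eq_hecke}, by the relations between class numbers obtained from it on taking degrees, and by \eqref{eq_orders}, we deduce that for every Hecke operator $t$
\begin{equation} \label{eq_g0t}
\lim_{k\to\infty}\frac{(g_0|t)(Z_k)}{H_k}=\deg(t)R(d).
\end{equation}

Let $N\subset\Q_\ell[Y]$ be spanned by the functions invariant under $W_2$ or $W_3$, and by the pullbacks of functions on $Y_0(2)$ and $Y_0(3)$ under the degeneracy maps. This subspace is Hecke-stable, and its elements vanish on $C$ and on every $\cZ_c$.

Modulo $N$, every function $g$ equals $g^\varepsilon/4$, and a function of sign $\varepsilon$ is determined by its polar part at $\infty$. Since $X_0(2)$ and $X_0(3)$ have genus zero, $N$ contains functions of sign $\varepsilon$ with polar parts $q^{-m}-q^{-2m}$ and $q^{-m}-q^{-3m}$ for all $m\geq1$. For $m$ prime to $6$, the polar part of $J|T_m$ is $q^{-m}$. Hence every $g$ is congruent modulo $N$ to $J|t$ for some Hecke operator $t$, and then $g(C)=48\deg t$.

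Choose $t_\ell$ with $48g_0\equiv J|t_\ell\pmod N$. Then $\deg t_\ell=R_0$. If $g\equiv J|t$, then $g|t_\ell\equiv48\,g_0|t$, and the first assertion of the theorem follows from \eqref{eq_g0t}.

Now let $\ell\leq23$. We use Borcherds products (\cite[Theorem 13.3]{Borcherds}, \cite[Theorem 6.1]{BO_heegner}; the same products are used in \cite[Section 4]{Rolen}). For a suitable $\rho\in\Q$, the logarithmic differential of
\[
q^\rho\prod_{m\geq1}(1-q^m)^{\chi(m)c_d(m^2)}
\]
is a differential of the third kind on $X$, of sign $\varepsilon$, whose residue divisor on $Y$ is $Z(d)$. Multiplying it by $J$ and using the residue theorem and \eqref{eq_AA}, we find that $\rho=-s(d)/12$. The product attached to $\eta$ in the same way is $\eta_1\eta_6/(\eta_2\eta_3)=q^{1/12}+\cdots$, which has no zeros or poles on $Y$.

Write $f_d-\lambda_d\eta=\sum a(m)q^{m/24}$, and put
\[
\omega=-\frac{s(d)+\lambda_d}{12}-\sum_{m\geq1}b(m)q^m,\qquad b(m)=\sum_{i\mid m}i\chi(i)a(i^2).
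\]
By the residue theorem, $g(Z(d))=-\CT(g^\varepsilon\omega)$ for all $g\in\Q_\ell[Y]$. Hence
\[
(g|T_{\ell^k})(Z(d))=-\CT\bigl(g^\varepsilon\cdot(\omega|T_{\ell^k})\bigr),
\]
where $T_{\ell^k}$ acts on $\omega$ in weight $2$. This operator multiplies the constant term by $\sigma_1(\ell^k)$. For fixed $m\geq1$ and large $k$, it replaces $b(m)$ by $\sum_{\ell^i\mid m}\ell^ib(\ell^{k-2i}m)$.

A divisor of $\ell^km$ which does not divide $\ell^{k-1}m$ is a multiple of $\ell^k$. So Proposition \ref{prop_half}(i) shows that $\ell^{-k}(b(\ell^km)-b(\ell^{k-1}m))\to0$. As $g^\varepsilon$ has only finitely many polar terms, the numbers $\Gamma_k=(g|(T_{\ell^k}-T_{\ell^{k-1}}))(Z(d))$ satisfy
\[
\lim_{k\to\infty}\ell^{-k}\Gamma_k=\frac{s(d)+\lambda_d}{12}\,g(C).
\]
By \eqref{eq_hecke}, $g(Z_k)=\Gamma_k-\leg{-d}{\ell}\Gamma_{k-1}$ for $k\geq2$. Thus
\[
\lim_{k\to\infty}\frac{g(Z_k)}{H_k}=\frac{s(d)+\lambda_d}{12H(d)}\,g(C).
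\]
We identify the constant by taking $g=g_0$. By \eqref{eq_g0} and Proposition \ref{prop_reg}(ii),
\begin{equation} \label{eq_lambda}
s(d)+\lambda_d=12H(d)\frac{R(d)}{R_0},
\end{equation}
and the second assertion follows.
\end{proof}

Theorem \ref{thm_partition} is obtained by reducing \eqref{eq_lambda} modulo $\ell$.

\begin{proof}[Proof of Theorem \ref{thm_partition}]
Since $h$ divides $H(d)$, the integrality statement follows from Proposition \ref{prop_reg}(ii) and (iv). Congruence \eqref{eq_main} follows from \eqref{eq_lambda} and Proposition \ref{prop_half}(ii). It remains to show that $s(d)\equiv0\pmod\ell$ under the additional hypotheses. By \eqref{eq_AA}, it is enough to show that the reduction $\bar Z$ of $Z(d)$ modulo $\ell$ is the zero divisor.

As $\ell$ is inert, $\bar Z$ is supported on the supersingular points. The degree zero divisors on these points, with complex coefficients, form a Hecke module isomorphic to the $\ell$-new part of $S_2(\Gamma_0(6\ell))$, compatibly with $W_2$ and $W_3$. The divisor $\bar Z$ has sign $\varepsilon$, and its images on $X_0(2)$ and $X_0(3)$ vanish. So its only components belong to newforms of level $6\ell$ with $a_2=a_3=1$.

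According to the tables in \cite{Cremona}, there is one newform of each of the levels $30$, $42$, $78$, and none of them has $a_2=a_3=1$. This settles $\ell=5,7,13$ (compare \cite{Garvan}). There are three newforms of each of the levels $66$, $102$, $114$, and the only one with $a_2=a_3=1$ is the newform of $\mathcal E_\ell$. By the theorem of Waldspurger and Gross \cite{Waldspurger,Gross_heights}, the $\mathcal E_\ell$-component of the reduction of $P_1$ is zero if $L(\mathcal E_\ell,1)L(\mathcal E_\ell^{-d},1)=0$. By \eqref{eq_orders} and \eqref{eq_hecke}, $Z(d)$ is obtained from $P_1$ by Hecke operators prime to $6\ell$ and Atkin--Lehner involutions. Hence $\bar Z=0$ in these cases too.
\end{proof}

For Theorem \ref{thm_poly} we need a way to control $hR(d)$ without knowing the class number or the units of $\cO_K[1/6]$.

\begin{prop} \label{prop_descent}
Let $\ell\nmid d$. Suppose that $\gamma_1,\gamma_2\in K^\times$ and $\xi\in\bigwedge^2K^\times$ satisfy the following conditions.
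\begin{itemize}
\item[\normalfont(a)] For every prime $v\nmid6$ of $K$, both $v(\gamma_i)$ are divisible by $\ell$, and the residue of $\gamma_2^{v(\gamma_1)/\ell}\gamma_1^{-v(\gamma_2)/\ell}$ is $\pm\partial_v\xi$.
\item[\normalfont(b)] The norm $\gamma_1\bar\gamma_1$ is an $\ell$-th power, and $\gamma_1/\bar\gamma_1$, $\gamma_2/\bar\gamma_2$ are independent in $K^\times/K^{\times\ell}$.
\item[\normalfont(c)] $\cD(\gamma_1\wedge\gamma_2-\ell\xi)\equiv0\pmod{\ell^3}$.
\end{itemize}
Then $hR(d)\equiv0\pmod{\ell^3}$.
\end{prop}

\begin{proof}
If $\ell\mid h_S$, this is Proposition \ref{prop_reg}(iv). Otherwise, by (a), we can write $\gamma_i=\epsilon_i\beta_i^\ell$ with $\epsilon_i\in\cO_K[1/6]^\times$ and $\beta_i\in K^\times$. Then $\gamma_1\wedge\gamma_2-\ell\xi=\epsilon_1\wedge\epsilon_2+\ell\zeta$, where
\[
\zeta=\beta_1\wedge\epsilon_2+\epsilon_1\wedge\beta_2+\ell\,\beta_1\wedge\beta_2-\xi .
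\]
Condition (a) says that $\partial_v\zeta=\pm1$ for $v\nmid6$. So $\cD(\zeta)\in\ell^2\Z_\ell$ by Proposition \ref{prop_reg}(iii), and (c) gives $\cD(\epsilon_1\wedge\epsilon_2)\in\ell^3\Z_\ell$. By Galois invariance,
\[
4\cD(\epsilon_1\wedge\epsilon_2)=\cD(\epsilon_1\bar\epsilon_1\wedge\epsilon_2\bar\epsilon_2)+\cD\bigl((\epsilon_1/\bar\epsilon_1)\wedge(\epsilon_2/\bar\epsilon_2)\bigr).
\]
By (b), the first term on the right lies in $\ell R_0\Z\subset\ell^3\Z_\ell$, and the $\epsilon_i/\bar\epsilon_i$ form a basis of $\Lambda$. We conclude by Proposition \ref{prop_reg}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_poly}]
In both parts we verify the conditions of Proposition \ref{prop_descent}. By Proposition \ref{prop_reg}(ii), this gives $H(d)R(d)/R_0\equiv0\pmod\ell$, and Theorem \ref{thm_partition} applies.

For (i), put $N_0=2a^\ell$, $N_1=3b^\ell$ and $N_\infty=2c^\ell$. Let $z\in K$ be a root of
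\[
N_\infty z^2-(N_0+N_\infty-N_1)z+N_0 .
\]
The corresponding binary form has discriminant $-d$, and it takes the values $N_0,N_1,N_\infty$ at $0,1,\infty$. We take $\gamma_1=z$, $\gamma_2=1-z$ and $\xi=0$.

At primes not dividing $6abc$, both $z$ and $1-z$ are units. A prime dividing $6abc$ does not divide $d$, so the form has two distinct rational roots modulo that prime, and the prime splits. At a place $v$ above it, we have $v(z)=v(N_0)$ if $z\equiv0$, $v(1-z)=v(N_1)$ if $z\equiv1$, and $v(z)=v(1-z)=-v(N_\infty)$ if $z\equiv\infty$. In these three cases $1-z$, $z$ and $(z-1)/z$, respectively, are congruent to $1$. Otherwise $z$ and $1-z$ are units. This proves (a).

The same formulas show that, modulo $\ell$, the valuations of $z/\bar z$ at $\gp$ and $\gq$ are $\pm2$ and $0$, while that of $(1-z)/(1-\bar z)$ at $\gq$ is $\pm1$. Together with $z\bar z=(a/c)^\ell$, this proves (b).

Since $\ell$ is inert, $z$ and $1-z$ are units at $\ell$. Since $a\equiv c\pmod\ell$, we have $\bar z\equiv1/z\pmod{\ell^2}$. By \eqref{eq_finite}, $D(\bar z)\equiv D(1/z)=-D(z)\pmod{\ell^3}$, which is (c).

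For (ii), let $E=\mathcal E_{\ell_0}$. It has a rational point $P$ of order $10$, $8$ or $6$, respectively \cite{Cremona}. Let $Q=2P$, so that $O,\pm P,\pm Q$ are distinct. Let $\psi\in\Q(E)$ have divisor $(P)+(-P)-(Q)-(-Q)$ and $\psi(O)=1$. Then $\Q(E)=\Q(\psi,\sqrt{G(\psi)})$, where $G$ is a separable quartic with $G(1)=0$ and $G(0)\neq0$.

The functions $\gamma\in\Q(E)$ with $\gamma(O)=1$ and divisor of the form $a((P)-(-P))+b((Q)-(-Q))$ constitute a free group of rank two. They satisfy $\gamma\circ[-1]=1/\gamma$. Let $\gamma_1,\gamma_2$ be a basis, let $a_i=\ord_P\gamma_i$, and put
\[
\delta=(\gamma_2^{a_1}/\gamma_1^{a_2})(P)\in\Q^\times,\qquad \Omega=\gamma_1\wedge\gamma_2-\psi\wedge\delta .
\]

The element $\Omega$ is invariant under $[-1]$. Its tame symbols are $\pm1$ at $\pm P$, and hence, by Weil reciprocity, also at $\pm Q$. So its class in $K_2(\Q(E))\otimes\Q$ comes from a class in $K_2(\Q(\psi))\otimes\Q$ with trivial tame symbols. By \cite[Theorem 2.3]{Milnor}, such a class comes from $K_2(\Q)\otimes\Q=0$. Thus
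\[
\Omega=\sum r_i\,z_i\wedge(1-z_i),\qquad r_i\in\Q,\quad z_i\in\Q(E).
\]
Extend $D$ by $D(0)=D(1)=D(\infty)=0$; it is then continuous on $\mathbb P^1(F)$ for every finite extension $F$ of $\Q_\ell$. Taking leading coefficients at $O$ sends $\Omega$ to $0$, so $\sum r_iD(z_i(O))=0$. Consequently, as $B\neq O$ runs over points of $E$ defined over quadratic fields in which $\ell$ is inert,
\begin{equation} \label{eq_small}
\cD(\Omega(B))\to0 \quad\text{when } B\to O \text{ $\ell$-adically}.
\end{equation}

For $t\in\Q^\times$, let $B$ be a point of $E$ with $\psi(B)=t^M$. It is defined over $K=\Q(\sqrt{G(t^M)})$. We impose finitely many local conditions on $t$, each of them open and nonempty.

The polynomial $G(t^M)$ has a simple zero at $t=1$, so near $t=1$ it represents every square class of every completion of $\Q$. We require that $K$ be imaginary, that $2$ and $3$ split in $K$, and that every $\ell\mid M$ be inert. We also require that $t$ be so close to $1$ at each $\ell\mid M$ that $t\equiv1\pmod\ell$, the $\gamma_i(B)$ are units, $B$ lies in the formal group, and $\cD(\Omega(B))\equiv0\pmod{\ell^3}$. The last condition is attainable by \eqref{eq_small}.

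Two more conditions will ensure independence. For $\ell\mid M$, the functions $\gamma_1,\gamma_2,\psi$ are independent modulo $\ell$-th powers in $\overline\Q(E)$. Indeed, if $\gamma\psi^i$ is an $\ell$-th power, its orders at $\pm P$ show that $\ell\mid i$; then $\gamma$ has an $\ell$-th root in the group generated by $\gamma_1$ and $\gamma_2$. By Kummer theory, $\gamma_1$ and $\gamma_2$ remain independent on the cover $\psi=t^M$ of $E$. By Weil's bound, for every large prime $m\equiv1\pmod M$ this cover has $\F_m$-points with $t\neq0,\infty$ and $G(t^M)\neq0$ at which $(\gamma_1,\gamma_2)$ lies in any prescribed class modulo $M$-th powers. Choose two such primes $m_1,m_2$ and points with classes (generator, $1$) and ($1$, generator). We require $t$ to reduce to the $t$-coordinates of these points.

Suppose that $t$ satisfies all these conditions, and let $\ell\mid M$. We apply Proposition \ref{prop_descent} to $\gamma_1(B)$, $\gamma_2(B)$ and $\xi=(M/\ell)\,t\wedge\delta$. Condition (c) has been imposed. Since $\bar B=-B$, the $\gamma_i(B)$ have norm one, and reduction at $m_1$ and $m_2$ gives (b).

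Condition (a) is clear for $v\mid M$. Let $v\nmid6M$. Then $E$ has good reduction at $v$, the torsion points $O,\pm P,\pm Q$ remain distinct, and $\gamma_1,\gamma_2,\psi$ are units on the smooth model away from the sections $\pm P,\pm Q$. In particular $\delta$ is a unit, and there is nothing to check unless $B$ reduces to one of these four points. If $B\equiv P$, then $\psi$ is a local equation of the section $P$, so $v(\gamma_i(B))=a_iMv(t)$. The residue in (a) is then $\delta^{Mv(t)/\ell}=\partial_v\xi$. The other three points are treated in the same way, with $1/\psi$ and $\pm1/\delta$ in place of $\psi$ and $\delta$ at $\pm Q$.

Moreover, $B$ has infinite order, because the formal group over an unramified extension of $\Q_\ell$ has no torsion. By Kolyvagin's theorem \cite{Kolyvagin}, the central $L$-value of the twist of $E$ by $K$ vanishes. Theorem \ref{thm_partition} therefore gives
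\begin{equation} \label{eq_field}
p(n)\equiv\spt(n)\equiv0\pmod M \quad\text{whenever } \Q(\sqrt{-d})=K \text{ and } \gcd(d,M)=1 .
\end{equation}

It remains to produce the polynomial. By weak approximation, some $t_0\in\Q$ satisfies all the conditions. Write $G(t_0^M)$ as $-d_0$ times a square, with $d_0$ a squarefree integer. Then $d_0>0$, $d_0\equiv-1\pmod{24}$ and $\gcd(d_0,M)=1$. For a positive integer $L$ put
\[
t(x)=t_0+\frac{Lx}{1+L^2x},\qquad d(x)=d_0(1+L^2x)^{4M}\,\frac{G(t(x)^M)}{G(t_0^M)} .
\]
If $L$ is sufficiently divisible, then $t(x)$ satisfies all the conditions for every integer $x\geq0$, and $d(x)\in d_0+24M\Z[x]$ is a separable polynomial of degree $4M$. By \eqref{eq_field}, $n(x)=(d(x)+1)/24$ has the required properties. By Faltings' theorem, the numbers $d(x)$ have infinitely many distinct squarefree parts, and \eqref{eq_field} applies to each of them.
\end{proof}

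\end{document}
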